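# Quark-gluon and tri-gluon contributions to the transverse single spin asymmetry in hadronic $\eta_{c,b}$ production

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the complete $O(\alpha_s^3)$ contribution of the twist-3 correlations of a transversely polarized nucleon to hadronic $\eta_{c,b}$ production in the color singlet model. The result is in closed form, covers all partonic channels, and holds for any ratio of transverse momentum to quarkonium mass. It includes the previously unknown C-even and C-odd tri-gluon terms, the axial quark-gluon correlation and the soft fermion poles. At small transverse momentum, the cross section takes the form required by transverse momentum dependent factorization, including in the gluon-gluon channel. At large transverse momentum, we recover the known quark-gluon terms, find an additional derivative term, and correct a sign in the quark-antiquark channel.

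## I. Introduction

Transverse single spin asymmetries (SSAs) are described in QCD either by transverse momentum dependent (TMD) distributions such as the Sivers function [1], or by collinear twist-3 correlations [2,3]. For processes initiated by quarks, the two descriptions are known to agree where both apply [4]. Much less is known about the gluon Sivers function and its collinear counterparts, the tri-gluon correlations [5,6].

The $\eta_c$ and $\eta_b$ are well suited to this problem. They are produced by two-gluon fusion, there is no Collins effect, and at small transverse momentum only initial state interactions survive [7,8].

Schäfer and Zhou [9] made the first twist-3 calculation for these mesons. They kept the Efremov-Teryaev-Qiu-Sterman (ETQS) function $T_F$, presented the limits of large and small transverse momentum, and matched the latter to TMD factorization. They left open the tri-gluon contribution, which is the only one in the gluon-gluon channel.

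Tri-gluon contributions are known for open charm, Drell-Yan, photon and light hadron production [10]. They have also been matched to the quark Sivers function [11]. The closest recent work is by Chen and Yoshida [12], who treated $gg\to J/\psi\,g$ and found a hard pole from a heavy quark propagator. A color singlet $J/\psi$ does not couple to two gluons, so that process lacks a second hard pole which is essential here. For gluon TMDs, the recent collinear expansion in Ref. [13] includes twist 3 at tree level. The evolution of tri-gluon correlations was studied in Refs. [14,15]. To our knowledge, the tri-gluon cross section for $\eta_{c,b}$ has not been derived.

We derive it here, together with all quark-gluon terms. We assume collinear twist-3 factorization and the color singlet model, as Ref. [9] does. We do not treat color octet production or chiral-odd twist-3 correlations in the unpolarized hadron.

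Our method combines several known ideas:

- T-odd effects follow from unitarity [16].
- Soft pole terms reduce to lower-point amplitudes [17,18].
- Scattering in an external field is simple on the light front [19], where hard amplitudes are derivatives of wave functions [20].

Section II gives the unpolarized cross section, the polarized cross section and its two limits. Section III is a summary.

## II. Calculation of the unpolarized and polarized cross sections

We consider
$$A(P,\vec S_\perp)+B(P')\to\eta_{c,b}(l)+X,\qquad l^2=M^2,\qquad L=|\vec l_\perp| .\tag{1}$$
The partonic invariants are $s=xx'S$, $t=(x'P'-l)^2$ and $u=(xP-l)^2$, with $S=(P+P')^2$. We call the parton from $B$ $c$ and the recoiling parton $k$. With $z=P\cdot l/(x'P\cdot P')$ and $\bar z=1-z$,
$$t=-\bar zs,\qquad u=-L^2/\bar z,\qquad zs=s+t=M^2-u .\tag{2}$$
We use the abbreviations
$$n=1-\bar z^2,\quad Y=\frac1{L^2+M^2},\quad U=\frac{\bar z}{L^2+\bar z^2M^2},\quad
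\Phi=\frac{M^2(st+tu+us)}{(M^2-s)(M^2-t)(M^2-u)} .\tag{3}$$
They satisfy $1/U+1/Y=ns$ and $\Phi=M^2(\bar z^2U+Y)/(1+\bar z)$.

Let $\int d\Pi=\int\frac{dx}{x}\frac{dx'}{x'}\delta(s+t+u-M^2)$ and $\sigma_0=\pi^2R_0^2\alpha_s^2/(3M^3S)$, where $R_0$ is the radial wave function at the origin. The unpolarized cross section is [21]
$$\frac{d\sigma}{dy\,d^2l_\perp}=\sigma_0\frac{\alpha_sM^2}{2\pi^2}\int d\Pi\Big\{f_g(x)\sum_cC_cf_c(x')\hat\sigma_c+C_F\sum_qf_q(x)\big[f_g(x')\hat\sigma_{qg}+2C_Ff_{\bar q}(x')\hat\sigma_{q\bar q}\big]\Big\},\tag{4}$$
with
$$\hat\sigma_g=\Phi^2\frac{s^4+t^4+u^4+M^8}{M^4stu},\quad
\hat\sigma_q=\frac{s^2+t^2}{-u(M^2-u)^2},\quad
\hat\sigma_{qg}=\frac{s^2+u^2}{-t(M^2-t)^2},\quad
\hat\sigma_{q\bar q}=\frac{t^2+u^2}{s(s-M^2)^2}.\tag{5}$$
Here $C_g=N_c$ and $C_q=C_F$. Sums over $q$ include antiquarks.

*Correlation functions.* We set $P^+=1$ and define $\mathcal F^i(x)=\int d\lambda\,e^{ix\lambda}F^{+i}(\lambda)$ along the light cone. Its sign is such that $gT^a\mathcal F^{a}(0)$ is the transverse momentum given to a parton crossing $A$.

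Double brackets denote the expectation value in $A$, integrated over impact parameter, with Wilson lines suppressed. Thus $\langle\!\langle\mathcal F^{ai}(-x)\mathcal F^{ai}(x)\rangle\!\rangle=\pi xf_g(x)$. With $\tilde S^i=\epsilon^{ij}S_\perp^j$, $x_b=\zeta x$ and $x_a=(1-\zeta)x$, we define
$$igf^{bae}\langle\!\langle\mathcal F^{bi}(x_b)\mathcal F^{aj}(x_a)\mathcal F^{em}(-x)\rangle\!\rangle
=4\pi^2M_N\big[\tilde S^j\delta^{im}N(x_b,x)-\tilde S^i\delta^{jm}N(x_a,x)-\tilde S^m\delta^{ij}N(x_b,-x_a)\big].\tag{6}$$
We will need the combinations
$$\begin{aligned}N_{++}(\zeta)&=N(x_b,x)-N(x_a,x),\\ N_{+-}(\zeta)&=N(x_b,x)-N(x_b,-x_a),\\ N_{-+}(\zeta)&=-N(x_a,x)-N(x_b,-x_a).\end{aligned}\tag{7}$$
The C-odd functions $O$ and $O_{ba}$ follow from $if^{bae}\to d^{bae}$, with every term in Eqs. (6) and (7) taken with a plus sign. Up to sign conventions, $N$ and $O$ are the functions of Ref. [6].

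For quarks with angular momentum $h/2$ along $\vec P'$, we define
$$\int\frac{d\lambda\,d\lambda'}{(2\pi)^2}e^{ix_1\lambda+i(x-x_1)\lambda'}\langle\bar\psi_h(0)\gamma^+gF^{+i}(\lambda')\psi_h(\lambda)\rangle
=M_N\big[\tilde S^iT_F+ih\,\epsilon^{ji}\tilde S^j\tilde T_F\big](x,x_1),\tag{8}$$
and $T_\pm=T_F\pm\tilde T_F$. The function $T_F$ is symmetric in its arguments and $\tilde T_F$ is antisymmetric. Antiquark functions are defined with charge conjugated fields. All these functions are real, and we assume that they are differentiable.

*Pole terms.* The hard coefficients do not depend on the target, so we may compute them for a convenient field configuration. We let $c$ cross a non-Abelian plane wave [22] with fields $F^{+i}(\lambda)$ and $\psi(\lambda)$. The only twist-3 operators not probed by this choice are T-even two-parton operators, which give no SSA at tree level [3,6].

We use light-front perturbation theory with time $\lambda$. A parton with fraction $z_j$ of the momentum of $c$ has energy $(\vec k_j^2+m_j^2)/z_j$. A constituent of $A$ with fraction $\zeta x$ supplies the energy $\zeta s$. The gluon field couples through $-gF^{a+i}\sum_jT_j^ar_j^i$, where $\vec r_j=i\partial/\partial\vec k_j$. The quark field converts gluons into quarks and back.

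Let $i\Omega$ be the term of the $S$ matrix that is linear in the wave. The quadratic term is $-\Omega^2/2$, plus principal value and contact terms. The latter carry a relative factor $i$ and drop out of the SSA, since the correlation functions are real. If $\mathcal P$ counts the observed mesons, the spin dependent probability is therefore
$$\tfrac i2\langle c|\,\Omega\,[\mathcal P,\Omega]\,\Omega\,|c\rangle .\tag{9}$$

A propagator between the two absorptions in $\Omega^2$ divides the legs $c,k,Q,\bar Q$ into two groups. This leaves four types of pole. In the table, $\zeta$ is the share of the constituent absorbed last.

| Pole | On-shell intermediate state | $\zeta$ |
|---|---|---|
| I | one parton | $1$ |
| G | a gluon $r$ and $k$ | $\zeta_{\rm G}=M^2/(M^2-u)$ |
| Q | $Q\bar Q$ | $\zeta_{\rm Q}=(s-M^2)/(s-t)$ |
| F | $Q\bar Q$ and $k$ | $\zeta_{\rm F}=0$ |

At pole G, $r$ cannot be a quark, because $q\bar q\to Q\bar Q$ gives a color octet.

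We write the amplitude for absorbing one gluon as $g\mathcal F\mathcal B/s$, where $\mathcal B$ is the Born amplitude. The pole term for absorbing gluon $a$ and then gluon $b$ is $\frac12g^2\mathcal F^b\mathcal F^aR$. The residues $R$ are as follows.

At poles G and Q, $R=\mathcal T_2\mathcal T_1/(z_r\omega_1\omega_2)$. Here $\mathcal T_{1,2}$ are the two on-shell amplitudes, $\omega_{1,2}$ are the absorbed energies, and $z_r$ is the fraction of the connecting line.

At pole I, the soft gluon shifts the transverse momentum $\vec k_c$ of $c$. The Born term depends on $\vec l_\perp-z\vec k_c$. The contribution is therefore $-\frac z2g\mathcal F(0)T_c\cdot\partial/\partial\vec l_\perp$ acting on the squared Born term, including its $x$ dependence. This is the master formula of Ref. [18].

At pole F, any interaction of $k$ commutes with $\mathcal P$ and cancels in Eq. (9). The total color of the pair vanishes, but its color dipole does not. For heavy quark momenta $\vec l_\perp/2\pm\vec q$, the soft gluon acts as $-\tau^b\partial/\partial\vec q$ on the $Q\bar Qk$ amplitude at $\vec q=0$. Here $\tau^b$ is a fundamental generator.

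*Amplitudes.* We take $\vec l_\perp$ along the first axis and omit powers of $g$. Each gluon gets a label $\pm$ and is treated as incoming, with polarization vector $e_\pm=(1,\pm i)$. A polarization sum then carries a factor $1/2$. We use one letter for a parton, its color and its label. With $\theta_{ab}=\delta_{a,-b}$, one has $e_a\cdot e_b=2\theta_{ab}$ and $e_a\times e_b=-2ia\theta_{ab}$.

With $v_j=\vec k_j/z_j$, the quark-gluon vertex is [19]
$$\tau^a\sqrt{z_1}\sqrt{z_2}\,\big[e\cdot(v_1+v_2-2v_g)+i\sigma_3\,e\times(v_1-v_2)+im\,\sigma\cdot e\,(z_2^{-1}-z_1^{-1})\big].\tag{10}$$
Antiquarks have negative fractions, and we drop their overall phase. The conversion vertex is $\tau^a\sqrt{z_j}\,\sigma\cdot e\,\psi$.

The projection on $\eta_{c,b}$ is $\frac i2{\rm Tr}[\sigma_3\cdots]$ over spin and color, up to a constant fixed by Eq. (4). It turns the vertex $r\to Q\bar Q$, multiplied by $\tau^b$, into $\delta^{rb}e_r\times\vec q$. Instantaneous gluon exchange has no projection.

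The vertex $c\to r+k$ is
$$V=-T^r\frac{4y_r}{z\bar z}\,e_\rho\cdot\vec l_\perp ,\tag{11}$$
with $T^r$ in the representation of $c$. The factor $y_r$ and the label $\rho$ depend on the parton:

- For a gluon, $y_r=1,z^2,\bar z^2$ when the label of $c,r,k$, respectively, differs from the other two, and $\rho$ is the majority label. If all three labels agree, $y_r=0$.
- For a quark of helicity $c/2$, $\rho=r$, $y_{-c}=\sqrt{\bar z}/2$ and $y_c=\bar z^{3/2}/2$.

A gauge transformation turns the dipole coupling into a shift of each $\vec k_j$ proportional to $e_aT^a_j$. Let $\delta$ denote the first order variation under this shift. Absorption during one splitting has the amplitude $\mathcal T=\omega\,\delta(V/\omega)$. For two splittings with energy steps $\omega_1+\omega_2=s$, summing over the absorption time gives
$$\mathcal T=\frac1{z_r}\Big[\frac{V_2\,\delta V_1}{\omega_2}-\frac{\delta V_2\,V_1}{\omega_1}+\frac{V_2V_1}{s}\Big(\frac{\delta\omega_2}{\omega_1}-\frac{\delta\omega_1}{\omega_2}\Big)\Big]-\frac{\delta s}{s}V_{\rm inst}.\tag{12}$$

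Two paths lead to the final state. The light path is $c\to rk$ followed by $r\to Q\bar Q$. It has $z_r=z$, $\omega_1=L^2/(z\bar z)$ and $\omega_2=M^2/z$. By color conservation, $\delta$ acts on its first splitting as $e_a\cdot\partial/\partial\vec l_\perp$, with
$$T^r\to\mathcal X=\bar zT^rT^a-T^aT^r .\tag{13}$$

The heavy path is $c\to Q\bar Q$ followed by $Q\to Qk$. It has $z_r=(1+\bar z)/2$. With $K_1=\vec l_\perp-2\vec q$ and $K_2=\vec l_\perp+2\bar z\vec q$, its energy steps are
$$\omega_1=\frac{K_1^2+M^2}{n}\equiv\frac1{nY},\qquad\omega_2=\frac{K_2^2+\bar z^2M^2}{\bar zn}\equiv\frac1{nU}.\tag{14}$$
This extends $Y$ and $U$ to $\vec q\ne0$. Equation (10) gives
$$V_1=\frac{\tau^c}{\sqrt n}\big[(\bar z+c\sigma_3)e_c\cdot K_1+iM\sigma\cdot e_c\big],\qquad
V_2=\frac{\tau^k}{\sqrt n}\big[(\bar z^{-1}-k\sigma_3)e_k\cdot K_2+i\bar zM\sigma\cdot e_k\big].$$
The projection of $V_2V_1$ is $\frac{ic}{2n}\Gamma\cdot2{\rm tr}(\tau^k\tau^c)$, where
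$$\Gamma=\gamma\,(e_c\cdot K_1)(e_k\cdot K_2)+\mu,\qquad\gamma=\frac{1-ck\bar z^2}{\bar z},\qquad\mu=2\bar zM^2\theta_{ck}.\tag{15}$$
The shifts are
$$\tau^c\delta K_1\to-e_a\big[z\tau^a\tau^c+(1+\bar z)\tau^c\tau^a\big],\qquad
\tau^k\delta K_2\to e_a\big[(1+\bar z)\tau^a\tau^k-z\tau^k\tau^a\big].\tag{16}$$
Emission from $\bar Q$ doubles the color structures allowed by charge conjugation and cancels the others. Both orderings together give $V_{\rm inst}=-2icz\theta_{ck}/(1+\bar z)$.

On the heavy path, Eq. (12) involves only the two expressions
$$J_1=U\,e_a\cdot\Big(\frac{\partial\Gamma}{\partial K_1}-\frac{2\Gamma K_1}{ns}\Big),\qquad
J_2=Y\,e_a\cdot\Big(\frac{\partial\Gamma}{\partial K_2}-\frac{2\Gamma K_2}{\bar zns}\Big).\tag{17}$$
In the Born amplitude, the color traces reduce the two shifts in Eq. (16) to $\bar zT^a$ and $-T^a$. Removing the factor $T^a$, we find for a quark or a gluon $c$
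$$\mathcal B_q=\frac{4iay_a}{zL},\qquad
\mathcal B_g=\frac{4iay_a}{zL}+\frac{2ic}{1+\bar z}\Big[\bar zJ_1+J_2-\frac{2zL\theta_{ck}}{\bar zs}\Big]=\frac{4ia\,\Phi\,w_{ack}}{M^2sL}.\tag{18}$$
Here $w_{ack}=s^2,t^2,M^4$ when the label of $c,k,a$, respectively, differs from the other two. If all three agree, $w_{ack}=-u^2$.

Squaring these amplitudes reproduces $\hat\sigma_q$ and $\hat\sigma_g$. The interference of $a=+$ with $a=-$, summed over the polarizations of $c$ and $k$, is $8\hat\sigma_c'$, where
$$\hat\sigma_g'=\Phi^2\frac{M^4u^2-s^2t^2}{M^4stu},\qquad\hat\sigma_q'=\frac{-st}{u(M^2-u)^2}.\tag{19}$$

*Tri-gluon terms.* We define the color projection $[X]$ by $-if^{bae}X^{ba}=\frac{N_c}2[X]T^e$. Then $[T^bT^a]=-[T^aT^b]=1$, so $[\mathcal X]=1+\bar z$.

Dropping terms orthogonal to the Born amplitude, $[2{\rm tr}(\tau^b\tau^a\tau^k\tau^c)]=-\frac12$. This changes sign under $a\leftrightarrow b$ or $c\leftrightarrow k$. It vanishes if $\tau^a$ and $\tau^b$ are not adjacent in the trace. We write $[R]=8i\,\hat R$.

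At pole G, the fusion of $r$ and $b$ sets $r=b$ and gives a factor $ib$. Thus $R=ib\,\delta(V/\omega_1)/M^2$, and
$$\hat R^{\rm G}=\frac{b(1+\bar z)y_b\,\delta_{a\rho}}{L^2M^2}.\tag{20}$$

At pole Q, we need the mixed derivative of $\Gamma/(\omega_1\omega_2)$ with respect to $K_1$ and $K_2$. The product of the shifts (16) has color projection $-[(1+\bar z)^2-z^2]/2=-2\bar z$. Hence
$$\hat R^{\rm Q}=-2cz\,(\gamma\alpha_a\beta_b+\mu L^2)\,U^2Y^2,\qquad\alpha_a=L^2-\frac{\theta_{ac}}Y,\qquad\beta_b=L^2-\frac{\bar z\theta_{bk}}U .\tag{21}$$

At pole F, we differentiate Eq. (12) with respect to $\vec q$. On the light path, the projected $V_2$ is already linear in $\vec q$. This gives $-\frac{ib}{sM^2}(\delta V-V\delta\omega_1/s)$.

On the heavy path, both shifts (16) have color projection $-(1+\bar z)/2$. Then $\delta s$ is independent of $\vec q$, so the instantaneous term drops out. What remains is $\frac{ic}{s}\,e_b\cdot\partial_q(J_1-J_2)$. Using $e_b\cdot\partial_qU=-4LU^2$ and $e_b\cdot\partial_qY=4LY^2$, we obtain
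$$\begin{aligned}\hat R^{\rm F}={}&\frac{b(1+\bar z)y_b(\zeta_{\rm G}-\delta_{a\rho})}{z\bar zsM^2}
+\frac cs\Big\{\gamma\theta_{ac}(\bar z\theta_{bk}U-L^2U^2)+\gamma\theta_{ak}(\theta_{bc}Y-L^2Y^2)\\
&+\gamma(\bar z\theta_{bk}-\theta_{bc})\frac{u^2UY}{s}+(\gamma L^2+\mu)\Big[\theta_{ab}UY+\frac{L^2}{ns}\Big(U^2+\frac{Y^2}{\bar z}\Big)\Big]\Big\}.\end{aligned}\tag{22}$$
For a quark $c$ there is no heavy path. Only Eq. (20) and the first term of Eq. (22) remain.

We now contract with Eq. (6) and use reflection symmetry to fix the label of the conjugate gluon to $+$. Each of these poles then follows from the unpolarized cross section by the replacement
$$xf_g(x)\sum_{\rm pol}|\mathcal B(+)|^2\ \to\ 2\pi M_N\frac{\tilde S\cdot l_\perp}{L}\sum_{ba}N_{ba}(\zeta)\sum_{\rm pol}s\,[R(b,a)]\,\mathcal B(+)^* ,\tag{23}$$
where $ba$ runs over $++,+-,-+$. For pole I, we use $\partial_j[\phi(L)(2\hat l^i\hat l^j-\delta^{ij})]=\hat l^i(\phi'+2\phi/L)$, with $\hat l=\vec l_\perp/L$.

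We write the part of the cross section linear in the spin as
$$\frac{d\Delta\sigma}{dy\,d^2l_\perp}=\sigma_0\frac{\alpha_s}{\pi}M^2M_N\frac{\tilde S\cdot l_\perp}{L^2}\int d\Pi\,\big(W_N+W_O+W_T\big).\tag{24}$$
The C-even tri-gluon term is
$$\boxed{\begin{aligned}W_N=\frac2x\sum_cC_cf_c(x')\Big\{&-zs^2\Big[\mathcal D\,\frac{N_{++}(1)\hat\sigma_c}{s^2}+(\mathcal D+1)\frac{N_{-+}(1)\hat\sigma'_c}{s^2}\Big]\\&+\sum_{p={\rm G,Q,F}}\ \sum_{ba}N_{ba}(\zeta_p)\,X^p_{c,ba}\Big\}.\end{aligned}}\tag{25}$$
The operator $\mathcal D$ is $L^2\partial/\partial L^2$ at fixed $z$ and $x'$:
$$\mathcal D=u\,\partial_u-\frac{u}{s+t}\,(x\partial_x+s\partial_s+t\partial_t).$$
With entries in the order $ba=++,+-,-+$, the hard coefficients are
$$\begin{gathered}X^p_{g,ba}=\frac{\Phi}{M^2}\sum_{c,k=\pm}w_{+ck}\,\hat R^p,\qquad
X^{\rm G}_q=\frac{(1+\bar z)\hat\sigma_q}{\zeta_{\rm G}}\{1,0,0\},\qquad X^{\rm Q}_q=0,\\
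X^{\rm F}_q=\frac{1+\bar z}{(s+t)^3}\Big\{\frac{u(s^2+t^2)}{M^2},\ s^2+t^2,\ 2st\Big\}.\end{gathered}\tag{26}$$
In particular,
$$X_g^{\rm G}=\frac{(1+\bar z)\Phi}{M^4stu}\big\{s^4+t^4,\ M^4(s+t)^2,\ u^2(s+t)^2\big\}.\tag{27}$$

For the C-odd term, a gluon $c$ does not contribute, by charge conjugation. For a quark, the corresponding projection with $d^{bae}$ gives $1$ for both $\tau^b\tau^a$ and $\tau^a\tau^b$, so $\mathcal X$ projects to $-z$. Therefore $W_O$ is the quark and antiquark part of Eq. (25), with
$$N_{ba}\to\pm O_{ba}\quad(c=q,\bar q),\qquad1+\bar z\to-z\ \text{ in Eq. (26)}.\tag{28}$$

*Quark-gluon terms.* In the $qg$ channel, the gluon emitted on the heavy path has label $k=h$ and converts into the recoiling quark. The Born amplitude is $\tau^c$ times
$$\mathcal B_{qg}=\frac{\sqrt{\bar z}}{t}\,\frac{-2ic}{1+\bar z}(\Gamma Y+z\theta_{ch})=\frac{-2ic\sqrt{\bar z}}{t(M^2-t)}\{s,-u\}.\tag{29}$$
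In Eqs. (29) and (30), the two entries refer to $c=-h$ and $c=h$.

The light path consists of the three diagrams for $q+c\to r+k$. Their on-shell sum $\mathcal T_1$ and the $u$-channel diagram $\mathcal T_u$ are
$$\mathcal T_1=\frac{4\theta_{rc}}{\sqrt{\bar z}L}(z\tau^r\tau^c-\tau^c\tau^r)\{1,z\},\qquad
\mathcal T_u=\frac{4\theta_{rh}}{\sqrt{\bar z}L}\,\tau^c\tau^r\{\bar z^2,-z\bar z\}.\tag{30}$$
When $r$ has virtuality $M^2$, the other two propagators are multiplied by $1-\zeta_{\rm G}$. The sum then becomes $(1-\zeta_{\rm G})\mathcal T_1+\zeta_{\rm G}\mathcal T_u$.

Let $b$ now denote the gluon from $A$. Only its energy is divided out in $R$, and color is projected by $X^b\tau^b=[X]\tau^c$. At pole Q, this gluon is absorbed first. The steps used above give, with $r=b$,
$$\begin{aligned}[R^{\rm G}]&=ib\,[\mathcal T_1]/M^2,\qquad
[R^{\rm Q}]=-2iN_c\,cz\sqrt{\bar z}\,L(\gamma\alpha_b+\mu)UY^2,\\
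[R^{\rm F}]&=-(1-\zeta_{\rm G})[R^{\rm G}]-\frac{ib}{zs}[\mathcal T_u]+\frac{N_c}2\frac{ic\sqrt{\bar z}}{(1+\bar z)t}\,e_b\cdot\partial_q(\Gamma Y).\end{aligned}\tag{31}$$
Here $e_b\cdot\partial_q(\Gamma Y)=4LY[\gamma(\bar z\theta_{bh}-\theta_{bc})+\Gamma Y]$.

By Eq. (8), the coefficient of $T_\pm$ in Eq. (24) is $H_\pm=\frac{sL}8\sum_c[R]\mathcal B_{qg}^*$ at $b=\pm h$. With entries now in the order $+,-$, we find
$$\begin{aligned}
H^{\rm G}_\pm&=-\Big(\frac{N_c}2+\frac t{2N_cs}\Big)\frac{\{s^2,\,-u(s+t)\}}{M^2t(M^2-t)},\\
H^{\rm Q}_\pm&=-\frac{N_c}2\,\frac{u\,\big\{(s^2-t^2)(tu^2+M^2s^2),\ -s[(s^2-t^2)uM^2+tu(s^2+t^2)+2st^2M^2]\big\}}{s(s+t)^2(s-M^2)(M^2-t)^3},\\
H^{\rm F}_+&=\frac{uH^{\rm G}_+}{s+t}+\frac{N_c}2\frac{u(tu^2+M^2s^2)}{t(s+t)(M^2-t)^3},\\
H^{\rm F}_-&=\frac{uH^{\rm G}_-}{s+t}+\frac{C_F(st+tu+us)}{s(s+t)(M^2-t)}
-\frac{N_c}2\frac{u}{t(s+t)(M^2-t)^2}\Big[s^2+t^2+\frac{tu(s+t)}s-\frac{s(s-u)M^2}{M^2-t}\Big].
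\end{aligned}\tag{32}$$

The $q\bar q$ channel follows by crossing $c$ and $k$, since these residues are built from on-shell amplitudes. Write $\tilde S\cdot l_\perp H/L^2=(s\,\tilde S\cdot l_\perp)\,sH/(stu)$. The first factor is proportional to $\epsilon(xP,x'P',l,S_\perp)$ and changes sign under crossing. The crossed fermion supplies a second sign. At pole Q, the order of the two absorptions is also reversed, which reverses the $i\epsilon$. Thus
$$\bar H^{\rm G,F}_\pm=\frac ts\,H^{\rm G,F}_\pm\Big|_{s\leftrightarrow t},\qquad\bar H^{\rm Q}_\pm=-\frac ts\,H^{\rm Q}_\pm\Big|_{s\leftrightarrow t}.\tag{33}$$
The color factor of the soft gluon at pole I is $-N_c/2$ for $qg$ and $1/(2N_c)$ for $q\bar q$.

Soft fermion poles arise when $c$ is converted at pole I. There are two cases:

- A gluon turns into a quark. Then $[R]=-\theta_{ch}\mathcal B_q/(N_cs)$, which interferes with $\mathcal B_{qg}$.
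- An antiquark turns into a gluon with label $c=h$. Then $[R]=N_c\mathcal B_g/(2s)$, which interferes with $\mathcal B_{q\bar q}=-2ic\,(u\,\delta_{ck}+t\,\theta_{ck})/[s(s-M^2)]$.

The two coefficients are
$$E_\pm=\frac{Y}{2N_c}\{1,-\bar z\},\qquad\bar E_\pm=\frac{N_c}2\,\frac{\Phi\,\{u^3-t^3,\ M^4u+s^2t\}}{M^2s^2(s-M^2)}.\tag{34}$$

At pole I, Eq. (9) is the commutator of $\Omega\mathcal P\Omega$ with the soft part of $\Omega$. Its supertrace over the states of $c$ vanishes. The two inverse conversions therefore give the same coefficients before averaging over color.

One term remains. In the inverse conversion $q\to g$, both quark fields of the correlation enter the same amplitude. That amplitude is proportional to
$$\frac{1}{\omega(\omega-s)}\Big[\frac{\Gamma}{n(\omega-\omega_1)}-z\Big],$$
where $\omega$ is the energy absorbed first and $k=-c$. Its residue at pole Q, $\omega=\omega_1$, is $-\kappa$ times its residue at $\omega=0$, with $\kappa=\Gamma U=[2\bar zM^2-(1+\bar z^2)u]\,U$.

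Collecting all terms, with $\bar\zeta=1-\zeta$,
$$\boxed{\begin{aligned}W_T=\sum_q\Big\{&f_g(x')\Big[\frac{N_c}2zs\,\mathcal D\frac{T^q_F(x,x)\hat\sigma_{qg}}s\\
&\qquad+\sum_\pm\big(H^{\rm F}_\pm T^q_F(x,x)+H^{\rm G}_\pm T^q_\pm(x,\bar\zeta_{\rm G}x)+H^{\rm Q}_\pm T^q_\pm(x,\zeta_{\rm Q}x)\big)\Big]\\
+{}&2C_Ff_{\bar q}(x')\Big[\frac{-zs}{2N_c}\,\mathcal D\frac{T^q_F(x,x)\hat\sigma_{q\bar q}}s\\
&\qquad+\sum_\pm\big(\bar H^{\rm F}_\pm T^q_F(x,x)+\bar H^{\rm G}_\pm T^q_\pm(x,\bar\zeta_{\rm G}x)+\bar H^{\rm Q}_\pm T^q_\pm(x,\bar\zeta_{\rm Q}x)\big)\Big]\\
+{}&\sum_\pm T^q_\pm(x,0)\big[(f_g+2C_Ff_q)(x')E_\pm+(f_g+2C_Ff_{\bar q})(x')\bar E_\pm\big]\\
-{}&2C_Ff_q(x')\,\kappa\sum_\pm E_\pm T^q_\pm(\zeta_{\rm Q}x,-\bar\zeta_{\rm Q}x)\Big\}.\end{aligned}}\tag{35}$$
Equations (24), (25), (28) and (35) are our main result.

*Large transverse momentum.* To compare with Ref. [9], we take $M\to0$ in the first bracket of Eq. (35) and keep only $T_F$. The $1/M^2$ terms of $H^{\rm G}$ and $H^{\rm F}$ cancel. They leave a finite remainder, because
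$$T_F(x,\bar\zeta_{\rm G}x)-T_F(x,x)\simeq-\tfrac12\zeta_{\rm G}\,xT_F',\qquad T_F'=\frac{d}{dx}T_F(x,x).$$
The bracket becomes
$$\begin{aligned}\frac us\Big\{&\big[2T_F(x,x)-xT_F'\big]\frac{N_c}2\frac{s^2+u^2}{-t^3}-T_F(x,x)\Big(\frac{N_c}2\frac{2s^2+st}{t^3}-\frac{s}{2N_ctu}\Big)\\
&-T_F\Big(x,\frac{xs}{s-t}\Big)\frac{N_c}2\frac{2s^3+s^2t-t^3}{ust^2}
+xT_F'\Big(\frac{N_c}2+\frac t{2N_cs}\Big)\frac{s(s^2+u^2)}{2t^2u^2}\Big\}.\end{aligned}\tag{36}$$

We identify $\tilde S\cdot l_\perp$ with $-\epsilon^{\mu\nu}S_{\perp\mu}l_{\perp\nu}$ of Ref. [9]. The first three terms then reproduce Eq. (10) of that paper, including its normalization. This checks all four types of pole against a covariant gauge calculation. The last term is new. It is lost if $\zeta_{\rm G}$ is set to zero inside $T_F$ before the limit is taken.

The $q\bar q$ channel has a corresponding new term. Apart from it, we reproduce the term in Eq. (11) of Ref. [9] proportional to $2T_F-xT_F'$, but find the opposite sign for the other two terms.

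The soft fermion pole, which was computed without crossing, checks our sign. For $M=0$ and $t\to0$ it merges with pole Q, and the singularities caused by the merging must cancel. Indeed, $\bar E_+\to N_c/(2t)$ and $\bar H_+^{\rm Q}\to-N_c/(2t)$.

*Small transverse momentum.* For $\Lambda_{\rm QCD}\ll L\ll M$, let $x_0=Me^y/\sqrt S$, $x_0'=Me^{-y}/\sqrt S$, $\xi=x_0/x$ and $\xi'=x_0'/x'$. We use the standard expansion
$$s\,\delta(s+t+u-M^2)\to\frac{\delta(1-\xi)}{(1-\xi')_+}+\frac{\delta(1-\xi')}{(1-\xi)_+}+\delta(1-\xi)\delta(1-\xi')\ln\frac{M^2}{L^2}.\tag{37}$$
The leading hard coefficients are of order $1/L^2$. Since $\bar z=-L^2/u$, terms of order $1/\bar z$ also count.

Poles Q and F are power suppressed. Equation (21) is $O(U)$, and $U\le1/(2LM)$. In Eq. (22), the light and heavy paths contain the potentially leading terms
$$\frac{b\,\theta_{bc}(\xi-\delta_{ak})}{\bar zsM^2}\qquad\text{and}\qquad\frac{c\,\theta_{bc}(\xi-\delta_{ak})}{\bar zsM^2}.$$
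These cancel, because $\theta_{bc}$ requires $b=-c$. The $1/t$ terms of $H^{\rm F}_\pm$ cancel as well. The coefficients $X_q^{\rm F}$, $H^{\rm Q}$, $\bar H$, $E$ and $\bar E$ have no leading terms. Final state interactions thus decouple in this limit, as argued in Ref. [7], although they contribute at $L\sim M$.

At $\xi=1$ we have $\zeta_{\rm G}\to1$. Poles I and G combine into $[z+(1+\bar z)]\hat\sigma_cN_{++}(1)=2\hat\sigma_cN_{++}(1)$. For $O$, the corresponding sum is $z-z=0$. The term with $\hat\sigma'_c$ vanishes, since $(\mathcal D+1)L^{-2}=0$.

At $\xi'=1$ we have $\zeta_{\rm G}\to\xi$. The $x$ derivative in Eq. (25) becomes a total derivative. It leaves the boundary term $N_cT_G(x_0)$, where
$$T_G(x)=\frac4x\,[N(x,x)-N(x,0)].$$

Adding these pieces, and integrating the $T_F$ derivative by parts, we obtain
$$\frac{d\Delta\sigma}{dy\,d^2l_\perp}\simeq\sigma_0\frac{\alpha_s}\pi M_N\frac{\tilde S\cdot l_\perp}{L^4}\Big\{f_g(x_0')\Big[\mathcal K+2N_c\Big(1+\ln\frac{M^2}{L^2}\Big)T_G(x_0)\Big]+T_G(x_0)\sum_c(P_{gc}\otimes f_c)(x_0')\Big\}.\tag{38}$$
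Here $P_{gc}$ are the usual splitting functions without their $\delta(1-\xi')$ term, and
$$\begin{aligned}\mathcal K={}&-N_cT_G(x_0)\\
&+\frac{2N_c}{x_0}\int_{x_0}^1\frac{dx}x\,\frac{2(1-\xi+\xi^2)^2N_{++}(1)+N_{++}(\xi)+\xi^2N_{+-}(\xi)+(1-\xi)^2N_{-+}(\xi)}{(1-\xi)_+}\\
&-\frac{N_c}2\sum_q\int_{x_0}^1\frac{dx}x\Big[\frac{1+(1-\xi)^2}\xi T^q_F(x,x)-\frac{2-\xi}\xi T^q_F(x,x-x_0)-\tilde T^q_F(x,x-x_0)\Big].\end{aligned}\tag{39}$$

We now compare with TMD factorization. Pole I, applied to $gg\to\eta_{c,b}$, shows that the gluon distribution has first transverse moment $\pi M_N\tilde S\,T_G$. At small impact parameter $b_\perp$, the TMD cross section is therefore
$$\sigma_0\int\frac{d^2b_\perp}{(2\pi)^2}e^{-ib_\perp\cdot l_\perp}\,e^{-\frac{\alpha_s}{2\pi}(N_c\ell^2-2\beta_g\ell)}\big[f_g(x_0,\mu_b)+i\pi M_N\,b_\perp\!\cdot\tilde S\,T_G(x_0,\mu_b)\big]f_g(x_0',\mu_b).\tag{40}$$
Here $\mu_b=2e^{-\gamma_E}/b_\perp$, $\ell=\ln(M^2/\mu_b^2)$ and $\beta_g=(11N_c-2n_f)/6$. Linearly polarized gluons add nothing at this order, because the tensor $(2\hat l^i\hat l^j-\delta^{ij})/L^2$ has zero divergence.

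Under the Fourier transform, $\ell\to-1/(\pi L^2)$, $\ell^2\to-2\ln(M^2/L^2)/(\pi L^2)$ and $ib_\perp\to-\partial/\partial l_\perp$. The $O(\alpha_s)$ spin dependent term of Eq. (40) then equals Eq. (38), provided
$$\frac{\partial T_G}{\partial\ln\mu_F^2}=\frac{\alpha_s}{2\pi}\big(\mathcal K+\beta_gT_G\big).\tag{41}$$

The tri-gluon part of Eq. (41) is exactly the evolution equation given by Eqs. (8), (10) and (12) of Ref. [15], including the term $-N_cT_G$. That paper reported a disagreement with the earlier calculations [14]. Our result confirms its C-even kernel from a physical cross section. The $T_F$ terms agree with Eq. (13) of Ref. [9], which also noted that a $\tilde T_F$ term must exist.

We make no numerical prediction, since the correlations away from the soft gluon pole are poorly known. Any model for them must be a function of both arguments. Assigning independent values at poles G and F would spoil the cancellation of the $1/M^2$ terms at large transverse momentum.

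## III. Summary

We have derived all leading order contributions of the polarized nucleon's twist-3 correlations to color singlet $\eta_{c,b}$ production, with full mass dependence. This extends the ETQS calculation of Ref. [9] to the tri-gluon correlations, the axial quark-gluon correlation and the soft fermion poles. It also amends the large transverse momentum limit given there.

At small transverse momentum, the final state interactions of the heavy pair and the C-odd correlation both drop out. The remaining terms agree with TMD factorization, including the Sudakov logarithm and the tri-gluon evolution kernel. At transverse momenta of order $M$, both effects are present, and the C-odd correlation is probed through the valence quarks of the unpolarized hadron.

The same method should apply to the $\chi_{c,b}$ states and to color octet production, with a different projection of the heavy pair.
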